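# The Gray–Vanhecke volume conjecture for closed four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Vanhecke conjectured in 1979 that a Riemannian manifold is flat if all its small geodesic balls have Euclidean volume. We prove this conjecture, and its spherical analogue, for every closed four-manifold. Only the first three nontrivial coefficients of the volume expansion are needed. We also show that no fixed number of coefficients suffices in all dimensions: in high dimensions, any finite set of them can be prescribed arbitrarily on a closed locally homogeneous manifold.

## 1. Introduction

Let $V(p,r)$ be the volume of the geodesic ball $B(p,r)$ in $(M^n,g)$. Let $V_K(r)$ be the corresponding volume in the space form of curvature $K$.

**Conjecture** (Gray–Vanhecke [GV]; see also [S, Conjecture 8.12]). If $V(p,r)=V_K(r)$ for all $p$ and all sufficiently small $r$, then $g$ has constant curvature $K$.

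This is the rigidity statement of the Bishop–Gromov theorem with no curvature hypothesis. The best previous results known to me are the following.

* Gray and Vanhecke [GV] proved the conjecture for $n\le3$ and for several special classes, including Einstein and conformally flat metrics.
* For closed four-manifolds it is known under additional topological hypotheses [GV, §10]. Park [P] proves it when $\chi(M)\ge \frac{3K^2}{4\pi^2}\operatorname{Vol}(M)$. By Chern–Gauss–Bonnet, the volume hypothesis always gives the opposite inequality, so this covers the equality case.
* Cheng [C] obtains constant curvature from $\mathrm{Sc}\ge n(n-1)K$ and a lower bound on the isoperimetric profile. That hypothesis concerns all small domains and permits ellipsoidal test sets. He points out the obstacle for geodesic balls: $|\mathrm{Rm}|^2$ and $|\mathrm{Ric}|^2$ enter their volume with opposite signs.
* In the other direction, Kowalski [K], improving examples in [GV], found nonflat products of homogeneous spaces with $V=\omega_nr^n(1+O(r^{16}))$.

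We prove two theorems. Manifolds are smooth and connected.

**Theorem A.** Let $(M^4,g)$ be closed and let $K\ge0$. Suppose that for every $p\in M$,
$$V(p,r)=V_K(r)+o(r^{10})\qquad(r\to0).$$
Then $g$ has constant curvature $K$. The same holds if $M$ is complete and $\liminf_{R\to\infty}R^{-6}V(p_0,R)=0$ for some $p_0$.

In particular, a closed four-manifold whose small balls have the volumes of those in the unit sphere is isometric to $S^4$ or $\mathbb{RP}^4$.

**Theorem B.** For every $k\ge1$ there is an $n_0$ with the following property. For all $n\ge n_0$ and all $a_1,\dots,a_k\in\mathbb R$, there is a closed locally homogeneous $n$-manifold, not of constant curvature, such that
$$V(p,r)=\omega_nr^n\big(1+a_1r^2+\dots+a_kr^{2k}+O(r^{2k+2})\big).$$

The purely local conjecture in dimension four, the case $K<0$, and dimensions $n\ge5$ are not settled here.

For Theorem A, the third volume coefficient expresses $\int|\nabla\mathrm{Ric}|^2$ as the integral of an indefinite cubic in the curvature. We dominate this cubic using a Bochner identity whose coefficients depend nonlinearly on the Ricci eigenvalues. One matrix inequality in the proof is reduced to finitely many small numerical matrices. Section 6 gives all the data and error bounds.

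## 2. The three volume equations

Our conventions are $[\nabla_a,\nabla_b]v_j=R_{abjk}v_k$, so that $R_{abab}$ is sectional curvature. Norms are full tensor norms. Let $E$ be the traceless Ricci tensor and $W$ the Weyl tensor. Put
$$f=|E|,\quad D_{abc}=\nabla_aE_{bc},\quad \alpha=D_{abc}D_{bac},$$
$$T=\operatorname{tr}E^3,\quad w=W_{acbd}E_{ab}E_{cd},\quad X=W_{abcd}W_{cdjk}W_{jkab}.$$

Assume the hypothesis of Theorem A. The expansion [GV]
$$\frac{V(p,r)}{\omega_nr^n}=1-\frac{\mathrm{Sc}}{6(n+2)}r^2+\frac{8|\mathrm{Ric}|^2-3|\mathrm{Rm}|^2+5\mathrm{Sc}^2-18\Delta\mathrm{Sc}}{360(n+2)(n+4)}r^4+O(r^6)$$
gives
$$\mathrm{Sc}=12K,\qquad |W|^2=\tfrac23f^2. \tag{1}$$
It therefore suffices to prove $E=0$. The Bianchi identities give
$$\operatorname{div}E=0,\qquad (\delta W)_{bjk}:=\nabla_aW_{abjk}=\tfrac12(D_{jkb}-D_{kjb}).\tag{2}$$

Write $F\simeq F'$ if $F-F'=\operatorname{div}U$ almost everywhere, where $U$ is locally Lipschitz and $|U|\le Cf|D|$ for a universal constant $C$.

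**Proposition 1.** $\;27|D|^2\simeq 56T+4w+5X-108Kf^2.$

*Proof.* The sixth-order volume coefficient was computed in [GV]. We derive the form we need.

Let $R(t)$ be the Jacobi operator along $t\mapsto\exp(tv)$, in a parallel frame, and put $\rho=\operatorname{tr}R$. Let $G(s,t)=\min(s,t)(1-\max(s,t))$. The Jacobian of $\exp$ at $v$ is the Fredholm determinant $J(v)=\det(1-GR)$ of the Dirichlet Jacobi problem on $[0,1]$. Thus $\log J=-\sum_{k\ge1}\operatorname{Tr}(GR)^k/k$. We have
$$\operatorname{Tr}G=\tfrac16,\qquad \operatorname{Tr}G^2=\tfrac1{90},\qquad \operatorname{Tr}G^3=\tfrac1{945},$$
$$\iint G(s,t)^2(s-t)^2=\tfrac1{2520},\qquad \iint G(s,s)G(t,t)(s-t)^2=\tfrac1{360}.$$
Hence the part of $J$ of degree six in $v$ is
$$\tfrac1{90720}\big(9\operatorname{tr}R'^2-63\rho'^2-32\operatorname{tr}R^3+84\rho\operatorname{tr}R^2-70\rho^3\big) \tag{3}$$
plus a linear combination of $\rho''''$, $(\rho^2)''$ and $(\operatorname{tr}R^2)''$, all evaluated at $t=0$. By hypothesis, its average $\mathbb E$ over a standard Gaussian vector $v$ equals that of the model.

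The last three terms have averages $\simeq0$. For $F=\rho^2$ or $\operatorname{tr}R^2$, we have $\mathbb EF''=\nabla_a\nabla_b\mathbb E(Fv_av_b)$. In dimension four, $\mathbb E(Fv_av_b)$ is a combination of
$$K^2g,\quad KE,\quad f^2g,\quad |W|^2g,\quad E^2,\quad W_{acbd}E_{cd}.$$
Its divergence is $O(f|D|)$ by (1) and (2). Next, $\mathbb E\rho''''$ is the divergence of a sum of contractions of $\nabla^3E$. Commuting derivatives and using (2) shows that these contractions are also $O(f|D|)$.

Wick's formula and the Bianchi identities give
$$\mathbb E\rho'^2=2|D|^2+4\alpha,\qquad \mathbb E\operatorname{tr}R'^2=3|\nabla W|^2+17|D|^2-10\alpha .$$
Write $R=R_0+K|v|^2\mathrm{Id}$ on $v^\perp$, and $\rho_0=\operatorname{tr}R_0$. In the same way,
$$\mathbb E\rho_0^3=8T,\qquad \mathbb E\rho_0\operatorname{tr}R_0^2=16w-4T,\qquad \mathbb E\operatorname{tr}R_0^3=2T+30w+3X.$$
The terms linear in $K$ in the bracket in (3) contribute
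$$8K\,\mathbb E(156\operatorname{tr}R_0^2-462\rho_0^2)=8K(156\cdot5-462\cdot2)f^2=-1152Kf^2.$$
The $K^2$ terms average to zero, and the $K^3$ term is that of the model. Therefore
$$27|\nabla W|^2+27|D|^2-342\alpha-960T+384w-96X-1152Kf^2\simeq0. \tag{4}$$

The Ricci identity gives $\alpha\simeq-2T+w-4Kf^2$. The four-dimensional Weitzenböck formula for $W$ (see [CGY]) gives
$$|\nabla W|^2\simeq4|\delta W|^2+3X-\tfrac12\mathrm{Sc}\,|W|^2=2|D|^2-2\alpha+3X-4Kf^2.$$
Here the vector field is a combination of $\nabla|W|^2$ and $W_{abjk}(\delta W)_{bjk}$, so it is $O(f|D|)$. Substitute both relations into (4) and divide by $3$. ∎

## 3. A nonlinear Bochner identity

At a point where $f>0$, take an orthonormal eigenbasis $\epsilon_0,\dots,\epsilon_3$ of $E$, with eigenvalues $e_0,\dots,e_3$ in any order. Regard $W_{ab}$, $R_{ab}$ and $D_a$ as matrices in their last two indices. Set
$$\varphi(s,t)=-\tfrac{181}{20}+12(s+t)+30(s^2+t^2)+35st,\qquad \psi_{ab}=(e_a-e_b)\,\varphi(e_a/f,e_b/f),$$
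and define
$$Y_a=\sum_b\psi_{ab}D_{bab},\qquad Z_a=\frac1f\sum_b\langle[W_{ab},E],D_b\rangle .$$

These are smooth vector fields on $\{f>0\}$, even where eigenvalues coincide. Indeed, a monomial $e_a^ke_b^l$ in $\psi_{ab}$ contributes the tensor $(E^k)_{aj}(E^l)_{bm}D_{bjm}$. By (1), the coefficients of $D$ in $Y$ and $Z$ are $O(f)$, and their derivatives are locally bounded up to $\{f=0\}$. So $Y$ and $Z$ extend by zero to locally Lipschitz fields of size $O(f|D|)$.

In both divergences, second derivatives of $E$ occur only as commutators $[\nabla_a,\nabla_b]E=[R_{ab},E]$. We obtain
$$2\operatorname{div}(Y-3Z)=Q_0+3Q_1+3Q_2-P, \tag{5}$$
where
$$P=2\sum_{a<b}R_{abab}(e_a-e_b)\psi_{ab}+\frac3f\sum_{a,b}\langle[W_{ab},E],[R_{ab},E]\rangle,$$
$$Q_0=2\sum_{a,b,c}\Big(\frac{\psi_{ab}-\psi_{cb}}{e_a-e_c}D_{aac}D_{bcb}+\frac{\psi_{ab}-\psi_{ac}}{e_b-e_c}D_{abc}D_{bac}\Big)+2\sum_{a,b}\frac{\partial\psi_{ab}}{\partial f}(\nabla_af)D_{bab},$$
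$$Q_1=-\frac2f\sum_b\langle[(\delta W)_b,E],D_b\rangle=-\frac2f\sum_{b,j,k}e_k(D_{jkb}-D_{kjb})D_{bjk},$$
$$Q_2=-\frac2f\sum_{a,b}\langle[W_{ab},D_a^\perp],D_b\rangle .$$
The quotients in $Q_0$ are polynomial divided differences at fixed $f$. The matrix $D_a^\perp=D_a-(\nabla_af)E/f$ is the component of $D_a$ orthogonal to $E$.

**Proposition 2.** There is a universal $\delta>0$ such that, under (1) and (2) with $K\ge0$:

1. $P\ge56T+4w+5X-108Kf^2+\delta f^3$;
2. $Q_2\le\frac43|D|^2$;
3. $Q_0+3Q_1\le(23-\delta)|D|^2$.

*Proof of Theorem A, given Proposition 2.* Subtract (5) from the identity of Proposition 1. This gives a locally Lipschitz field $U$ with
$$\operatorname{div}U\ge\delta(|D|^2+f^3),\qquad |U|\le Cf|D|.$$
The first inequality also holds almost everywhere on $\{f=0\}$, where both sides vanish almost everywhere. If $M$ is closed, integration gives $f=0$.

If $M$ is complete, test against $\zeta^6$, where $\zeta$ is a cutoff function:
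$$\delta\int\zeta^6(|D|^2+f^3)\le6C\int(\zeta^3|D|)(\zeta^2f)|\nabla\zeta|.$$
Young's inequality with exponents $2,3,6$ gives $\int\zeta^6f^3\le C'\int|\nabla\zeta|^6$. Hence $\int_{B(p_0,R/2)}f^3\le C''R^{-6}V(p_0,R)$, and again $f=0$.

In both cases $W=0$ by (1). ∎

Proposition 2 is pointwise and algebraic. By scaling, assume $f=2$. With $\{i,j,k\}=\{1,2,3\}$, put
$$\lambda_i=\tfrac12(e_0+e_i),\qquad q_i=\lambda_j\lambda_k.$$
Then $|\lambda|=1$, $e_0=\sum\lambda_i$ and $e_i=\lambda_i-\lambda_j-\lambda_k$. The values of $\varphi$ on the pairs $(0,i)$ and $(j,k)$ are, respectively,
$$\varphi_i^\pm=-\tfrac{14}5+\tfrac{35}2\lambda_i^2\pm\big(12\lambda_i+\tfrac{25}2q_i\big).\tag{6}$$
Let $A,C$ be the matrices of $W^\pm$ in the bases $(\epsilon_0\wedge\epsilon_i\pm\epsilon_j\wedge\epsilon_k)/\sqrt2$, with $(i,j,k)$ cyclic. They are symmetric and traceless, and (1) says
$$|A|^2+|C|^2=\tfrac23 .$$

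## 4. Parts 1 and 2 of Proposition 2

**Lemma 3.** Let $A$ be a traceless symmetric $3\times3$ matrix with $\nu=|A|^2\le\frac23$, and let $u$ be a unit vector. Then
$$\Phi(A,u):=5\operatorname{tr}A^3+3|Au|^2-\tfrac45\langle Au,u\rangle\le\tfrac4{45}+\tfrac{41}{15}\nu.$$
The inequality is strict if $\nu<\frac23$.

*Proof.* The maximum in $u$ is attained at an eigenvector. Its eigenvalue $a$ satisfies $\frac32a^2\le\nu\le\frac23$, and $\operatorname{tr}A^3=3a^3-\frac32\nu a$. The left side minus the right side is affine in $\nu$. At $\nu=\frac32a^2$ and at $\nu=\frac23$ it equals, respectively,
$$(a-\tfrac23)\big(\tfrac{15}4a^2+\tfrac75a+\tfrac2{15}\big),\qquad(a-\tfrac23)\big(15a^2+13a+\tfrac{43}{15}\big).$$
Both quadratics have negative discriminant, and $a\le\frac23$, with equality only if $\nu=\frac23$. ∎

*Proof of part 1.* Put $\mu_i=\frac12(A_{ii}+C_{ii})$, $\Pi=\lambda_1\lambda_2\lambda_3$ and $\sigma=\sum q_i^2$. Then $\sum\mu_i=0$ and $|\mu|^2\le\frac13$. Also
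$$T=24\Pi,\qquad w=8\sum\mu_i\lambda_i^2,\qquad X=8(\operatorname{tr}A^3+\operatorname{tr}C^3).$$
The planes $(0,i)$ and $(j,k)$ have sectional curvature $K+\mu_i\pm\lambda_i$. By (6), the first term of $P$ is
$$\tfrac{224}5\sum\mu_i\lambda_i^2+120\sum\mu_iq_i^2+384\sigma+\tfrac{3456}5\Pi+16K\big(-\tfrac{28}5+60\sigma+72\Pi\big).$$
The second term is
$$24\Big(\tfrac23-\sum\lambda_i^2(A^2+C^2)_{ii}\Big)-6Kw .$$
Let $u_i$ be the standard basis of $\mathbb R^3$. Then $P-(56T+4w+5X-108Kf^2)$ equals
$$\Big[384\sigma-\tfrac{3264}5\Pi+120\sum\mu_iq_i^2\Big]+8\sum\lambda_i^2\big[2-\Phi(A,u_i)-\Phi(C,u_i)\big]+K\Big[\tfrac{1712}5+960\sigma+1152\Pi-6w\Big].$$

Let $\gamma$ be the norm of the vector $(q_i^2-\sigma/3)_i$. Then $\sigma^2=3\Pi^2+\frac32\gamma^2$. By Cauchy–Schwarz,
$$\tfrac{3264}5|\Pi|+\tfrac{120}{\sqrt3}\gamma\le382\,\sigma,$$
so the first bracket is nonnegative. The last bracket is positive, since $\sigma\ge\sqrt3|\Pi|$ and $|w|\le8/\sqrt3$. The middle brackets are positive by Lemma 3, and are bounded away from zero by compactness. ∎

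*Proof of part 2.* Diagonalize $A$, with eigenvalues $a_i$. Then $W^+_{ab}=\frac12\sum a_i(I_i)_{ab}I_i$ for a quaternionic triple $I_1,I_2,I_3$. Under $S^2_0\mathbb R^4=\Lambda^+\otimes\Lambda^-$, the commutator with $I_i/2$ acts on $\Lambda^+=\mathbb R^3$ as the cross product $u_i\times$.

Up to sign, the map $(D_a)\mapsto(\sum_a[W^+_{ab},D_a])_b$ is therefore $\sum a_iI_i\otimes(u_i\times)$ on $\mathbb R^4\otimes\Lambda^+$, tensored with the identity of $\Lambda^-$. In the variables $(I_1v_1,I_2v_2,I_3v_3)$, with $v_i\in\mathbb R^4$, it acts by
$$\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix}.$$
This matrix is traceless with squared norm $2|A|^2$, so its operator norm is at most $2|A|/\sqrt3$. The same argument applies to $W^-$. Finally, $\frac2{\sqrt3}(|A|+|C|)\le\frac43$ and $|D^\perp|\le|D|$. ∎

## 5. Part 3: reduction to two blocks

Put $Q=Q_0+3Q_1$. This form is invariant under sign changes of the $\epsilon_a$. It therefore splits orthogonally into eight blocks:

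* four blocks of components $D_{abc}$ with three distinct indices;
* four blocks in which exactly one index occurs an odd number of times.

By relabelling and compactness, it suffices to prove $Q<23|D|^2$ for nonzero $D$ in one block of each kind.

For $x,y,z\in\mathbb R^3$ with zero sum, write $[xyz]=\sum x_iy_iz_i$. Identify the zero-sum plane isometrically with $\mathbb C$ by $x_l=\sqrt{2/3}\operatorname{Re}(xe^{2\pi il/3})$. Then
$$[xyz]=\operatorname{Re}(xyz)/\sqrt6 .\tag{7}$$

Let $h_{ab}=(e_a-e_b)\psi_{ab}$. For $\{a,b,c,d\}=\{0,1,2,3\}$, expansion gives
$$h_{ab}+h_{ac}-h_{bc}=2(e_a-e_b)(e_a-e_c)\,\chi(e_a/f,e_d/f),$$
$$\chi(s,t)=\tfrac{19}{20}+6(s-t)+5s^2-\tfrac{25}2st-\tfrac{15}2t^2 .$$
This identity evaluates the sums of divided differences that occur in $Q_0$.

### 5.1. Three distinct indices

Let $d$ be the omitted index and put $t=e_d/f$. For the other three indices put $s_a=e_a/f$ and $z_a=D_{abc}$. On this block,
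$$|D|^2=2|z|^2,\qquad Q=-4\sum_a\tilde\chi_az_bz_c,\qquad \tilde\chi_a=\chi(s_a,t)+\tfrac32(3s_a+t).$$

Write $s_a=-t/3+p_a$, $r=|p|$ and $t=\frac{\sqrt3}2c$, so that $c^2+r^2=1$. Then $\tilde\chi_a=\bar\chi+k_a$, where
$$\bar\chi=\tfrac{157}{60}-8t-5t^2\in[-8.1,\,5.82],\qquad k_a=\big(\tfrac{21}2-\tfrac{95}6t\big)p_a+5\big(p_a^2-\tfrac{r^2}3\big).$$
The vector $k$ has zero sum, and
$$|k|\le10.5r+13.72|c|r+2.05r^2\le4.6+8.05r^2+13.72|c|r<16.6 .$$

Write $z=\bar z(1,1,1)/\sqrt3+\eta$ with $\sum\eta_a=0$. Then
$$\tfrac12(23|D|^2-Q)=(23+2\bar\chi)\bar z^2-\tfrac2{\sqrt3}\bar z\,k\cdot\eta+(23-\bar\chi)|\eta|^2+2[k\eta\eta].$$
By (7), this is positive definite provided
$$(23+2\bar\chi)(9.44-\bar\chi)>16.6^2/3.$$
The right side is less than $92$. The left side is concave in $\bar\chi$ and exceeds $119$ at both endpoints of the interval. This proves the claim for these blocks.

### 5.2. The index $0$ occurs an odd number of times

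Put $x_a=D_{0aa}$, $y_i=D_{i0i}$, $\beta_i=\frac12(x_0+x_i)$ and $s_i=\lambda_j+\lambda_k$. The trace and divergence conditions give
$$x_i=\beta_i-\beta_j-\beta_k,\qquad \sum\beta_i+\sum y_i=0.$$
Moreover $|D|^2=4|\beta|^2+2|y|^2$. The formulas for $Q_0$ and $Q_1$ become
$$Q=\sum_i\big[8\varphi_i^+(\beta_j+\beta_k)+4s_i\dot\varphi_i+6s_i(x_i-y_i)\big]y_i+4\sum_i\chi_iy_jy_k.\tag{8}$$
Here $\chi_i=\chi(e_0/2,e_i/2)$, and $\dot\varphi_i$ is the derivative of $\varphi_i^+(\lambda/|\lambda|)$ in the direction $\beta$. Explicitly,
$$\chi_i=-\tfrac{14}5+s_i\big(6+\tfrac{25}4e_0\big)-\tfrac{15}2q_i,$$
$$\dot\varphi_i=12\beta_i+\tfrac{25}2(\beta_j\lambda_k+\beta_k\lambda_j)+35\lambda_i\beta_i-(\lambda\cdot\beta)(12\lambda_i+25q_i+35\lambda_i^2).$$

Write
$$\lambda_i=m+p_i,\qquad\beta_i=-z+\xi_i,\qquad y_i=z+\eta_i,$$
where $p,\xi,\eta$ have zero sum. Then $m=\cos\theta/\sqrt3$ and $r:=|p|=\sin\theta$ for some $\theta\in[0,\pi]$, and
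$$|D|^2=4|\xi|^2+2|\eta|^2+18z^2.$$
Expand (8) using
$$p_jp_k=p_i^2-\tfrac{r^2}2,\qquad p_i^3=\tfrac{r^2}2p_i+\tfrac13[ppp],\qquad 6\sum p_i^2\xi_i\eta_i=r^2\xi\cdot\eta+2(p\cdot\xi)(p\cdot\eta).$$
The result is
$$\begin{aligned}Q={}&k_1\,\xi\cdot\eta+k_2[p\xi\eta]+(p\cdot\xi)\big(k_3\,p\cdot\eta+k_4[pp\eta]\big)+k_5|\eta|^2+k_6[p\eta\eta]-10(p\cdot\eta)^2\\&+z\big\{(k_7+240[ppp])\,p\cdot\xi-480[pp\xi]+k_8\,p\cdot\eta+k_9[pp\eta]\big\}+z^2\big(k_{10}-720m[ppp]\big),\end{aligned}$$
with the exact coefficients
$$\begin{aligned}
k_1&=-7.6+24m+30m^2,& k_6&=-18-45m,\\
k_2&=-156+210m,& k_7&=-108-90m-432m^2-1440m^3,\\
k_3&=-40-48m-330m^2,& k_8&=-114-465m+144m^2+990m^3,\\
k_4&=48-300m,& k_9&=-360-144m+900m^2,\\
k_5&=8.1-36m-67.5m^2,& k_{10}&=25.8-864m-2295m^2+1296m^3+4320m^4.
\end{aligned}$$

Now use complex notation, with $p=re^{i\phi}$. Replace $(\xi,\eta,z)$ by $(e^{i\phi}\xi/2,\ e^{i\phi}\eta/\sqrt2,\ z/\sqrt{18})$, and write $\xi=\xi_1+i\xi_2$, $\eta=\eta_1+i\eta_2$. Then $|D|^2=N:=|\xi|^2+|\eta|^2+z^2$. By (7),
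$$-Q=H+2\operatorname{Re}\big(e^{3i\phi}(\eta L+zL')\big),\tag{9}$$
where
$$H=2H_1\xi_1\eta_1+2H_2\xi_2\eta_2+H_3\eta_1^2+H_4\eta_2^2+2H_5z\xi_1+2H_6z\eta_1+H_7z^2,$$
$$L=L_1\xi_1+iL_2\xi_2+L_3\eta+L_4z,\qquad L'=L_5\xi_1+iL_6\xi_2+L_7z .$$
The coefficients depend only on $\theta$:
$$(H_1,\dots,H_7)=-\Big(\frac{k_1+k_3r^2}{4\sqrt2},\ \frac{k_1}{4\sqrt2},\ \frac{k_5}2-5r^2,\ \frac{k_5}2,\ \frac{k_7r}{12\sqrt2},\ \frac{k_8r}{12},\ \frac{k_{10}}{18}\Big),$$
$$(L_1,\dots,L_7)=\Big(-\frac{k_2r+k_4r^3}{8\sqrt3},\ -\frac{k_2r}{8\sqrt3},\ -\frac{k_6r}{4\sqrt6},\ -\frac{k_9r^2}{12\sqrt6},\ \frac{20r^2-10r^4}{\sqrt3},\ \frac{20r^2}{\sqrt3},\ \frac{20mr^3}{\sqrt6}\Big).$$

## 6. Part 3: the remaining inequality

We prove $Q<23N$ for the form (9). We first bound $Q$ at thirteen values of $\theta$, uniformly in $\phi$, and then interpolate.

**Step 1: the nodes.** Each entry below differs from the exact value by at most $0.006$.

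| $\theta$ | $H_1,\dots,H_7$ | $L_1,\dots,L_7$ |
|---|---|---|
| 0° | −2.87, −2.87, 17.59, 17.59, 0, 0, 28.26 | all 0 |
| 30° | 4.37, −2.10, 14.64, 13.39, 12.99, 7.78, 30.44 | 2.76, 1.84, 2.07, 1.76, 2.53, 2.89, 0.51 |
| 50° | 9.75, −0.96, 10.21, 7.28, 12.39, 13.80, 25.71 | 6.37, 4.32, 2.71, 5.78, 4.79, 6.78, 1.36 |
| 70° | 10.03, 0.30, 5.24, 0.82, 8.51, 15.08, 12.10 | 8.44, 7.77, 2.58, 10.61, 5.69, 10.20, 1.34 |
| 80° | 9.12, 0.86, 2.94, −1.91, 7.13, 12.98, 4.56 | 8.36, 9.59, 2.26, 12.06, 5.77, 11.20, 0.78 |
| 90° | 8.41, 1.34, 0.95, −4.05, 6.36, 9.50, −1.43 | 7.79, 11.26, 1.84, 12.25, 5.77, 11.55, 0 |
| 100° | 8.32, 1.72, −0.67, −5.52, 5.91, 5.49, −4.92 | 7.20, 12.58, 1.36, 11.10, 5.77, 11.20, −0.78 |
| 110° | 8.75, 1.97, −1.87, −6.29, 5.31, 1.89, −5.75 | 6.97, 13.39, 0.87, 8.91, 5.69, 10.20, −1.34 |
| 120° | 9.24, 2.13, −2.68, −6.43, 4.25, −0.61, −4.60 | 7.23, 13.54, 0.44, 6.21, 5.41, 8.66, −1.53 |
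| 130° | 9.20, 2.19, −3.15, −6.08, 2.73, −1.77, −2.56 | 7.76, 12.93, 0.10, 3.65, 4.79, 6.78, −1.36 |
| 140° | 8.27, 2.18, −3.34, −5.41, 1.07, −1.83, −0.68 | 8.08, 11.55, −0.12, 1.69, 3.79, 4.77, −0.96 |
| 155° | 5.43, 2.11, −3.33, −4.23, −0.68, −0.95, 0.68 | 6.99, 8.11, −0.24, 0.23, 1.88, 2.06, −0.32 |
| 180° | 2.03, 2.03, −3.19, −3.19, 0, 0, 0.54 | all 0 |

Let $\tilde Q$ be defined by (9) with these rounded coefficients. At $0^\circ$ and $180^\circ$, clearly $\tilde Q\le11N$.

At the other nodes, choose real numbers $\kappa,u$ and put
$$\Lambda=L-uz,\qquad\Lambda'=L'+u\eta-\kappa\Lambda.$$
Then $\eta L+zL'=(\eta+\kappa z)\Lambda+z\Lambda'$. So for $\tau,\tau'>0$ and every $\phi$,
$$BN-\tilde Q\ \ge\ BN+H-\tau|\eta+\kappa z|^2-\frac{|\Lambda|^2}\tau-\tau'z^2-\frac{|\Lambda'|^2}{\tau'} .\tag{10}$$
The right side is the sum of a real quadratic form in $(\xi_1,\eta_1,z)$ and one in $(\xi_2,\eta_2)$. The next table gives the parameters and the pivots obtained by completing squares in these orders. Pivots are rounded down.

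| $\theta$ | $B$ | $\kappa$ | $u$ | $\tau$ | $\tau'$ | pivots for $\xi_1,\eta_1,z$ | pivots for $\xi_2,\eta_2$ |
|---|---|---|---|---|---|---|---|
| 30° | 11 | 0 | 0 | 8 | 8 | 9.2, 15.6, 16.4 | 9.5, 15.1 |
| 50° | 18 | 0 | 0 | 10 | 10 | 11.6, 11.9, 20.8 | 11.5, 14.1 |
| 70° | 18 | 0.5 | 4 | 10 | 6 | 10.5, 6.4, 8.0 | 5.3, 3.0 |
| 80° | 21.7 | 0.5 | 4 | 10 | 6 | 14.2, 9.8, 4.1 | 5.6, 4.5 |
| 90° | 21.7 | 0.5 | 5 | 12 | 8 | 16.2, 5.8, 1.0 | 6.7, 1.5 |
| 100° | 21.7 | 0.4 | 4 | 12 | 8 | 16.3, 4.9, 0.4 | 3.7, 1.0 |
| 110° | 21.7 | 0.3 | 3 | 12 | 8 | 16.0, 3.7, 0.4 | 1.9, 1.7 |
| 120° | 21.7 | 0 | 2 | 13 | 11 | 15.0, 1.3, 1.4 | 0.7, 1.8 |
| 130° | 21.7 | 0 | 1 | 11 | 10 | 13.9, 2.0, 4.9 | 1.9, 3.4 |
| 140° | 20 | 0 | 1 | 9 | 8 | 10.9, 1.8, 8.0 | 2.3, 4.1 |
| 155° | 15.2 | 0 | 0 | 6 | 6 | 6.4, 0.8, 9.6 | 3.5, 3.2 |

All pivots are positive. Hence $\tilde Q\le BN$ at every node.

**Step 2: error bounds.** Consider any form of shape (9) with $|H_i|\le h_i$ and $|L_i|\le l_i$. Its absolute value is at most the quadratic form in $(|\xi|,|\eta|,|z|)$ with symmetric matrix
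$$\begin{pmatrix}0&\max(h_1,h_2)+\max(l_1,l_2)&h_5+\max(l_5,l_6)\\ *&\max(h_3,h_4)+2l_3&h_6+l_4\\ *&*&h_7+2l_7\end{pmatrix}.$$
Taking all bounds equal to $0.006$ gives $|Q-\tilde Q|\le0.042N$ at the nodes.

Each $H_i$ and $L_i$ is a sine or cosine polynomial in $\theta$ of degree at most four. If its Fourier coefficients are $c_j$, its second derivative is bounded by $\sum j^2|c_j|$. This gives
$$(|H_i''|)\le(69,6,23,33,83,79,134),\qquad(|L_i''|)\le(47,29,8,52,24,24,15).$$
The corresponding matrix is
$$\begin{pmatrix}0&116&107\\116&49&131\\107&131&164\end{pmatrix},$$
whose largest eigenvalue is less than $325$. Thus $|\partial_\theta^2Q|\le325N$ for fixed $\phi,\xi,\eta,z$.

**Step 3: interpolation.** Between consecutive nodes at distance $h$ radians, we obtain
$$Q\le\big(B_{\max}+0.042+325h^2/8\big)N,$$
where $B_{\max}$ is the larger of the two node bounds. The cases are as follows.

| Interval length | 10° | 15° | 20° | 25° | 30° |
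|---|---|---|---|---|---|
| $B_{\max}$ at most | 21.7 | 20 | 18 | 15.2 | 11 |
| $325h^2/8$ at most | 1.238 | 2.785 | 4.951 | 7.735 | 11.14 |

In every case $Q\le22.995N$. This completes the proofs of Proposition 2 and Theorem A. ∎

## 7. Proof of Theorem B

We use products and additive volume invariants, an idea from [GV] and [K]. For a locally homogeneous $n$-manifold $M$, define the formal series
$$\mathcal Z_M(t)\sim(4\pi t)^{-n/2}\int_{B(p,r_0)}e^{-d(p,x)^2/4t}\,d\mathrm{vol}(x),\qquad\log \mathcal Z_M=\sum_{j\ge1}c_j(M)t^j.$$
If $V\sim\omega_nr^n(1+\sum a_jr^{2j})$, then
$$\mathcal Z_M=1+\sum_{j\ge1}2^j(n+2)(n+4)\cdots(n+2j)\,a_jt^j.$$
So in a fixed dimension, prescribing $a_1,\dots,a_k$ is equivalent to prescribing $c_1,\dots,c_k$. The $c_j$ add under products. Multiplying the metric by $s$ multiplies $c_j$ by $s^{-j}$.

**Lemma 4.** Each $c_j$ takes both signs on closed locally homogeneous manifolds.

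*Proof for odd $j$.* The series $\mathcal Z_{S^n}$ is obtained from $(\sin r/r)^{n-1}$ by the substitution
$$r^{2i}\mapsto(2t)^in(n+2)\cdots(n+2i-2).$$
Thus $c_j(S^n)$ is a polynomial in $n$. Its derivative at $n=1$ is a positive multiple of the coefficient of $r^{2j}$ in $\log(\sin r/r)$, which is nonzero. Hence $c_j(S^n)\neq0$ for some $n\ge2$. A closed hyperbolic $n$-manifold has $c_j=(-1)^jc_j(S^n)$.

*Proof for even $j$.* Let $n$ be even and put $\ell=n^{-1/2}$. Let $\ell_1,\dots,\ell_n$ equal $\pm\ell$, with each sign occurring $n/2$ times. Let $\Omega$ be the standard symplectic form. On $\mathbb R\times\mathbb R^n$ consider
$$g_{\rm Nil}=|dy|^2+\big(dx-\tfrac\ell2\Omega(y,dy)\big)^2,\qquad g_{\rm Sol}=dx^2+\sum e^{2\ell_ix}dy_i^2 .$$
Both are homogeneous with volume form $dx\,dy$. Both have compact quotients: a Heisenberg nilmanifold, and the mapping torus of a direct sum of copies of a hyperbolic matrix in $SL_2(\mathbb Z)$ with positive eigenvalues.

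Put $F=\sum\ell_iy_i^2$ and $G=|y|^2/n$. We claim that near the origin
$$d^2=|y|^2+S(x,F,G,\ell^2),$$
where $S$ is an analytic function independent of $n$.

For $g_{\rm Nil}$, the geodesic equations give
$$x=u+G\,\frac{\ell u-\sin\ell u}{8\ell\sin^2(\ell u/2)},\qquad S=u^2+\frac G{\ell^2}\Big(\frac{(\ell u/2)^2}{\sin^2(\ell u/2)}-1\Big),$$
where $u$ is the vertical velocity. At $\ell=0$ this gives $S=x^2/(1+G/12)$.

For $g_{\rm Sol}$, first minimize the energy over the $y$-components of a path. Then $S$ is the local minimum, over paths $\gamma:[0,1]\to\mathbb R$ from $0$ to $x$, of
$$\int\dot\gamma^2+\sum y_i^2\Big[\Big(\int e^{-2\ell_i\gamma}\Big)^{-1}-1\Big].$$
This functional is analytic in $(\gamma,F,G,\ell^2)$, so the implicit function theorem proves the claim. At $\ell=0$, with $\bar\gamma=\int\gamma$, the functional is
$$\int\dot\gamma^2+2F\bar\gamma+G\Big(4\bar\gamma^2-2\int\gamma^2\Big).$$

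In both cases,
$$\mathcal Z=\mathbb E\exp\big(-(S-x^2)/4t\big),$$
expanded termwise, where $x,y_i$ are independent $N(0,2t)$ variables. Give $x$ weight $\frac12$ and $F,G$ weight $1$. Every term of $S-x^2$ has weight at least $\frac32$, so each coefficient of $\mathcal Z$ involves only finitely many moments. As $n\to\infty$, the pair $(F,G)$ converges in all moments to $(N(0,8t^2),\,2t)$. The coefficientwise limit of $\mathcal Z$ is therefore a Gaussian integral in $(x,F)$.

For $g_{\rm Nil}$ the limit is $(1+t/6)^{1/2}$. Hence $c_j<0$ for even $j$ and large $n$.

For $g_{\rm Sol}$, put $\omega^2=4t$ and $\tau=\tan\sqrt t/\sqrt t$. The exponent is $-\mathcal Q(x,F)/4t$, where
$$\mathcal Q=\min_\gamma\Big\{\int\dot\gamma^2-\omega^2\int(\gamma-\bar\gamma)^2+(F/\omega+\omega\bar\gamma)^2\Big\}.$$
Solving the linear Euler–Lagrange equations gives
$$\min_F\mathcal Q(x,F)=\frac{x^2}\tau,\qquad \mathcal Q(0,F)=\frac{\tau F^2}{\omega^2(2\tau-1)} .$$
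Thus $\det\mathcal Q=1/(\omega^2(2\tau-1))$, and the limit of $\mathcal Z$ is $(2\tau-1)^{1/2}$.

Write
$$2\tau-1=\frac{2\sin\sqrt t/\sqrt t-\cos\sqrt t}{\cos\sqrt t}.$$
The zeros of the numerator are the eigenvalues of $-v''=tv$ with $v(0)=0$ and $v'(1)=2v(1)$. They are real and simple, and solve $\sqrt t\cot\sqrt t=2$. There is one zero $t_0<-3$, and one zero $t_i\in(i^2\pi^2,(i+1)^2\pi^2)$ for each $i\ge1$. By Hadamard factorization, for $j\ge2$,
$$2j\lim_{n\to\infty}c_j=\sum_{i\ge0}\big((i+\tfrac12)\pi\big)^{-2j}-\sum_{i\ge0}t_i^{-j}>\Big(\frac4{\pi^2}\Big)^j-3^{-j}-\pi^{-2j}>0 .$$
Hence $c_j>0$ for large $n$. ∎

*Proof of Theorem B.* We show by induction on $k$ that $(c_1,\dots,c_k)$ takes every value in $\mathbb R^k$ on closed locally homogeneous manifolds.

Choose $M$ with $c_k(M)$ of a prescribed sign. For each $j<k$, the induction hypothesis gives $M_j$ with
$$c_i(M_j)=-\delta_{ij}c_j(M)\qquad(i<k).$$
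Take the product of $M$ with $N$ copies of each $M_j$, after multiplying the metric of $M_j$ by $N^{1/j}$. Its first $k-1$ invariants vanish. Its $k$-th invariant is
$$c_k(M)+\sum_{j<k}N^{1-k/j}c_k(M_j),$$
which has the prescribed sign for large $N$. Rescaling and taking products completes the induction.

Now fix $2k$ manifolds realizing the positive and negative coordinate vectors of $\mathbb R^k$. Let $n_0$ be the sum of their dimensions. Every vector in $\mathbb R^k$ is realized by a product of rescalings of all $2k$ of them. Multiplying by a flat torus gives any dimension $n\ge n_0$. The result is a nontrivial product with a nonflat factor, so it does not have constant curvature. ∎

## References

[C] L. Cheng, *Power series expansions for logarithmic Sobolev, $\mathcal W$-functionals and rigidity theorems*, arXiv preprint, 2024.

[CGY] S.-Y. A. Chang, M. Gursky and P. Yang, *A conformally invariant sphere theorem in four dimensions*, Publ. Math. IHÉS 98 (2003), 105–143.

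[GV] A. Gray and L. Vanhecke, *Riemannian geometry as determined by the volumes of small geodesic balls*, Acta Math. 142 (1979), 157–198.

[K] O. Kowalski, *Additive volume invariants of Riemannian manifolds*, Acta Math. 145 (1980), 205–225.

[P] J. H. Park, *4-dimensional space forms as determined by the volumes of small geodesic balls*, arXiv:2404.15665.

[S] K.-T. Sturm, *The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces*, arXiv:1208.0434.
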